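\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wto}{\stackrel{w}{\to}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the spectral limit theorem\\
for sample autocovariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basak, Bose and Sen proved that the sample autocovariance matrix of a
linear process has, almost surely, a universal limiting spectral
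distribution. We give a short and complete proof of their theorem. The
trace is written as a weighted sum over the solutions of one linear
equation, and one elementary count then controls both its mean and its
variance. The proof identifies the limit as the law of $f(U)Z$, where
$f$ is the spectral density, $U$ is uniform, and $Z$ is independent of
$U$ and follows the limit law for white noise. It also shows that the
support is unbounded whatever the signs of the coefficients.
\end{abstract}

\noindent\textit{Keywords:} autocovariance matrix; linear process;
moment method; scale mixture; spectral distribution; Toeplitz matrix.

\section{Introduction}

Consider a real, weakly stationary process $X=\{X_t\}$ with mean zero
and absolutely summable autocovariances $\gamma_X(k)=\E[X_0X_k]$. Its
\textit{autocovariance matrix} (ACVM) and \textit{spectral density} are
\[
\Sigma_n(X)=((\gamma_X(i-j)))_{1\le i,j\le n},\qquad
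f_X(x)=\sum_{k\in\mathbb Z}\gamma_X(k)e^{-2\pi\mathrm{i}kx}.
\]
From the observations $X_1,\ldots,X_n$ one forms the \textit{sample ACVM}
\[
\Gamma_n(X)=((\hat\gamma_X(i-j)))_{1\le i,j\le n},\qquad
\hat\gamma_X(k)=\frac1n\sum_{t=1}^{n-|k|}X_tX_{t+|k|}.
\]

The \textit{empirical spectral distribution} (ESD) $F^{M}$ of a
symmetric $n\times n$ matrix $M$ gives mass $1/n$ to each eigenvalue. A
weak limit of ESDs is a \textit{limiting spectral distribution} (LSD).
Throughout, $U$ is uniform on $(0,1]$. By Szeg\H{o}'s theorem the LSD of
$\Sigma_n(X)$ is the law of the bounded variable $f_X(U)$. An estimator
of $\Sigma_n(X)$ is called \textit{consistent} if it has this LSD too.

The main theorem of Basak, Bose and Sen \cite[Theorem 2.1]{BBS} concerns
linear processes. It states that $\Gamma_n(X)$ has an LSD almost surely
(a.s.), that this LSD is the same for all laws of the noise, and that
its support is unbounded if the coefficients are non-negative. Theirs is
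the only earlier proof known to us. It sorts the terms of the trace into
words, resolves the absolute values of the lags by sign vectors, and
solves for all indices in terms of generating vertices, with a separate
analysis of degenerate signs. A fourth moment estimate, a truncation
lemma and the details of the unbounded support argument are supplied in
the report \cite{BBSreport}.

We reprove the whole of that theorem. The main simplification is to sum
over the matrix indices first and to keep both time indices of each
product $X_sX_t$. This leaves a continuous weight and one linear
constraint, so words, sign vectors and generating vertices are not
needed. A variance bound replaces the fourth moment estimate, and it
follows from the same count as the mean. The banded, tapered and
modified matrices of \cite[Theorems 2.2 and 2.3]{BBS} are not treated
here.

The limit moments come out as products, and so the LSD is a scale
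mixture of the LSD for white noise. Such a relation was left open in
\cite[Remark 2.1(iv)]{BBS}. Its form is not new: K\"uhn and Sollich
\cite{KS} found this scaling relation for a version of the sample ACVM
by methods of statistical physics, and supported it by simulations.
Rigorous analogues, for matrices whose entries are the $X_t$ themselves,
are due to Bose and Sen \cite{BS} in the Toeplitz case and to Bose,
Hazra and Saha \cite{BHS} in the circulant case.

\section{Main results}

Let $\{\theta_k\}$ be real with $\theta_0\ne0$. Define the linear
process $X$ and its truncation $X^{(d)}$ by
\[
X_t=\sum_{k=0}^\infty\theta_k\varepsilon_{t-k},\qquad
X^{(d)}_t=\sum_{k=0}^d\theta_k\varepsilon_{t-k},\qquad t\in\mathbb Z.
\]
The hypotheses and their labels are those of \cite{BBS}.

\begin{assumption}
The $\varepsilon_t$ are independent with mean $0$ and variance $1$, and
they are (a) identically distributed, or (b) uniformly bounded.
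\end{assumption}

\begin{assumption}
(a) Every $\theta_k$ is non-negative. (b) $\sum_k|\theta_k|<\infty$.
\end{assumption}

For $y\in\mathbb R^h$, let $R(y)$ be the maximum minus the minimum of
the partial sums $0,\ y_1,\ y_1+y_2,\ \ldots,\ y_1+\cdots+y_h$. For a
permutation $\sigma$ of $[h]=\{1,\ldots,h\}$, write
$u_\sigma=(u_{\sigma(1)},\ldots,u_{\sigma(h)})$. Put
\begin{equation}\label{eq:m}
W(y)=\max\{1-R(y),0\},\qquad
m_h=\sum_\sigma\int_{[0,1]^h}W(u-u_\sigma)\dd u.
\end{equation}
The function $W$ is continuous and $0\le W\le1$. Hence $0\le m_h\le h!$.
Next let
\begin{align*}
L_{h,d}&=\{\ell\in\{-d,\ldots,d\}^h:\ \ell_1+\cdots+\ell_h=0\},\\
S_{h,d}&=\{\mathbf k=(k_0,\ldots,k_d)\in\mathbb Z_{\ge0}^{d+1}:\
k_0+\cdots+k_d=h\}.
\end{align*}
For $\mathbf k\in S_{h,d}$, let $N_{\mathbf k}$ be the number of
$\ell\in L_{h,d}$ that have exactly $k_i$ coordinates of absolute value
$i$, for each $i$.

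\begin{theorem}[Sample ACVM]\label{thm}
There is a random variable $Z\ge0$, unique in law, with $\E[Z^h]=m_h$
for all $h\ge1$. Take it independent of $U$, and let Assumption
\textup{A(a)} or \textup{A(b)} hold.

\textup{(a)} For each $d$, $F^{\Gamma_n(X^{(d)})}\wto F_d$ a.s., where
$F_d$ is the law of $f_{X^{(d)}}(U)Z$. Thus $F_d$ is non-random and is
the same for all laws of the noise. Its moments are
\begin{equation}\label{eq:moments}
\beta_{h,d}=\sum_{\mathbf k\in S_{h,d}}p^{(d)}_{\mathbf k}
\prod_{i=0}^d[\gamma_{X^{(d)}}(i)]^{k_i},\qquad
p^{(d)}_{\mathbf k}=m_hN_{\mathbf k}.
\end{equation}

\textup{(b)} If Assumption \textup{B(b)} holds, then
$F^{\Gamma_n(X)}\wto F$ a.s., where $F$ is the law of $f_X(U)Z$. As
$d\to\infty$, $F_d\wto F$ and
$\beta_{h,d}\to\beta_h=\int x^h\dd F(x)<\infty$ for every $h$.

\textup{(c)} If Assumption \textup{B(a)} holds, then
$\beta_{h,d-1}\le\beta_{h,d}$ for $d\ge1$. With or without
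\textup{B(a)}, each $F_d$ has unbounded support. Under \textup{B(b)} so
does $F$, and hence $\{\Gamma_n(X)\}$ is inconsistent.
\end{theorem}

\begin{rem}
(i) In \cite{BBS} the universal constants $p^{(d)}_{\mathbf k}$ are
defined as limits of counts. Section \ref{sec:constants} shows that
these limits exist and equal $m_hN_{\mathbf k}$.

(ii) For $h\le3$, the integral in \eqref{eq:m} is $1$ for the identity,
$2/3$ for a transposition and $1/2$ for a $3$-cycle. Indeed, the mean
ranges of two and of three independent uniform variables are $1/3$ and
$1/2$. So $m_1=1$, $m_2=5/3$ and $m_3=4$, as in \cite[Table 3]{BBS}. For
$d=1$, with $\gamma_i=\gamma_{X^{(1)}}(i)$, we get
\[
\beta_{2,1}=\tfrac53\gamma_0^2+\tfrac{10}3\gamma_1^2,\qquad
\beta_{3,1}=4\gamma_0^3+24\gamma_0\gamma_1^2.
\]
The coefficients $10/3$ and $24$ correct the values $20/3$ and $96$
given by that table. The theorem in \cite{BBS} is not affected.
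\end{rem}

\section{Proofs}

For Toeplitz matrices with independent entries, the LSD was obtained by
Bryc, Dembo and Jiang \cite{BDJ} and by Hammond and Miller \cite{HM};
see Bose and Vishwakarma \cite{BV} for a recent proof through
circulants. We borrow two ideas from the Toeplitz literature. Expanding
a trace over the steps of a closed walk goes back to Kac \cite{Kac}, and
was applied to random matrices by Liu and Wang \cite{LW}. The fact that
a pair with the wrong signs costs a degree of freedom is used in
\cite{BDJ,HM,LW}. From \cite{BBS} we keep the grouping of nearby indices
and the approximation by means of a Gram factorization and the ergodic
theorem. No result of these papers is assumed.

Besides the ergodic theorem, we use three standard facts.
\begin{itemize}
\item \textit{Moment method} \cite[Section 3.3]{Durrett}. Suppose that,
for every $h$, the $h$th moments of distributions $G_n$ converge to
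$b_h$, and that $|b_h|\le C^hh!$. Then exactly one distribution has
moments $\{b_h\}$, and $G_n$ converges weakly to it.

\item \textit{Bounded Lipschitz metric} \cite[Section 11.3]{Dudley}. For
distributions on $[0,\infty)$, let
\[
\rho(G,H)=\sup_\phi\Bigl|\int\phi(\sqrt x)\dd G(x)
-\int\phi(\sqrt x)\dd H(x)\Bigr|,
\]
where $\phi$ runs over $1$-Lipschitz functions with $|\phi|\le1$. Since
the square root is a homeomorphism of $[0,\infty)$, $\rho$ metrizes weak
convergence.

\item \textit{Mirsky's inequality} \cite{Mirsky}. The decreasingly
ordered singular values of two matrices of the same size satisfy
$\sum_i(s_i(A)-s_i(B))^2\le\|A-B\|^2$, where $\|\cdot\|$ is the
Frobenius norm.
\end{itemize}

Our first lemma is deterministic. Part (a) is a variant of a familiar
perturbation bound (see Bai \cite{Bai}). Part (b) permits the passage to
squares that is classical in proofs of the strong law.

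\begin{lem}\label{lem:metric}
Let $x$ and $y$ be real sequences.

\textup{(a)} $\Gamma_n(x)$ is non-negative definite, and
$\rho^2(F^{\Gamma_n(x)},F^{\Gamma_n(y)})\le
n^{-1}\sum_{t=1}^n(x_t-y_t)^2$.

\textup{(b)} If $x$ is bounded and $F^{\Gamma_n(x)}\wto G$ along the
perfect squares, then $F^{\Gamma_n(x)}\wto G$.
\end{lem}

\begin{proof}
For real $2n\times n$ matrices, the Cauchy--Schwarz and Mirsky
inequalities give
\begin{equation}\label{eq:mirsky}
\rho(F^{A^TA/n},F^{B^TB/n})\le
\frac1n\sum_{i=1}^n\frac{|s_i(A)-s_i(B)|}{\sqrt n}\le\frac{\|A-B\|}{n}.
\end{equation}
Let $A_n(x)$ be the $2n\times n$ matrix with entries
$x_{i-j}\I(1\le i-j\le n)$. Then $\Gamma_n(x)=A_n(x)^TA_n(x)/n$ and
$\|A_n(x)-A_n(y)\|^2=n\sum_{t=1}^n(x_t-y_t)^2$. This proves (a).

For (b), let $q$ be the largest square not exceeding $n$, so that
$q/n\to1$. Extend $A_q(x)$ by zeros to a $2n\times n$ matrix $B$. Then
$B^TB/n$ is $(q/n)\Gamma_q(x)$ extended by zeros, so its ESD tends to
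$G$. The matrices $A_n(x)$ and $B$ have bounded entries and differ in at
most $n^2-q^2=o(n^2)$ places. Now apply \eqref{eq:mirsky}.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

Until the end of Section \ref{sec:C2}, $Y$ is a uniformly bounded,
weakly stationary process with mean zero which is \textit{$d$-dependent}.
This means that $\{Y_t\}_{t\in I}$ and $\{Y_t\}_{t\in J}$ are
independent whenever $I$ and $J$ are at distance greater than $d$. Write
$\beta_h(M)=n^{-1}\Tr(M^h)$ for the $h$th moment of $F^M$. We shall
verify, for each fixed $h\ge1$:
\begin{itemize}
\item[(C1)] $\E[\beta_h(\Gamma_n(Y))]\to m_h\E[f_Y(U)^h]$.
\item[(C2)] $\Var[\beta_h(\Gamma_n(Y))]=O(1/n)$.
\end{itemize}

Whatever the sign of $k$, $n\hat\gamma_Y(k)$ is the sum of $Y_sY_t$ over
$s,t\in[n]$ with $s-t=k$. Hence $n^h\Tr(\Gamma_n(Y)^h)$ is the sum of
$\prod_jY_{s_j}Y_{t_j}$ over all $s,t\in[n]^h$ and
$\pi_0,\ldots,\pi_h\in[n]$ such that
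\begin{equation}\label{eq:walk}
\pi_h=\pi_0,\qquad \pi_j-\pi_{j-1}=s_j-t_j\quad(1\le j\le h).
\end{equation}
Fix $(s,t)$. The walk $\pi$ is then determined by $\pi_0$. It is closed
exactly when $(s,t)$ belongs to
\[
\mathcal B=\Bigl\{(s,t)\in[n]^{2h}:\ \sum_js_j-\sum_jt_j=0\Bigr\}.
\]
It stays in $[n]$ for exactly $\max\{n-R(s-t),0\}=nW((s-t)/n)$ values of
$\pi_0$. Writing $Y_a=\prod_iY_{a_i}$ for a vector $a$, we obtain the
trace formula
\begin{equation}\label{eq:trace}
\beta_h(\Gamma_n(Y))=\frac1{n^h}\sum_{(s,t)\in\mathcal B}
W\Bigl(\frac{s-t}n\Bigr)Y_{(s,t)}.
\end{equation}

\subsubsection{Clusters and negligible terms}

Given $a\in[n]^{2r}$, join two positions $i,j\in[2r]$ if
$|a_i-a_j|\le d$. Call the connected components \textit{clusters}, and
call $a$ \textit{matched} if no cluster is a singleton. By
$d$-dependence, $\E[Y_a]$ factors over the clusters. It therefore
vanishes unless $a$ is matched.

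\begin{lem}\label{lem:count}
Fix integers $c_1,\ldots,c_{2r}$. Call a cluster neutral if it is a pair
$\{i,j\}$ with $c_i+c_j=0$. Then only $O(n^{r-1})$ matched vectors
$a\in[n]^{2r}$ satisfy $\sum_ic_ia_i=0$ and have a cluster that is not
neutral.
\end{lem}

\begin{proof}
Fix the partition into clusters and the differences $a_i-a_j$ within
each cluster. These differences are at most $2rd$ in size, so there are
$O(1)$ choices. It remains to choose one coordinate in each cluster. If
there are at most $r-1$ clusters, we are done. Otherwise the clusters
are $r$ pairs, and one of them has $c_i+c_j\ne0$. Its coordinate enters
the equation with coefficient $c_i+c_j$, and so is determined by the
other $r-1$.
\end{proof}

\subsubsection{Verification of (C1)}

Call $(s,t)\in\mathcal B$ \textit{regular} if each cluster consists of
one position of $s$ and one position of $t$. Apply Lemma \ref{lem:count}
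with $r=h$ to the equation defining $\mathcal B$. It shows that the
vectors which are not regular contribute $O(1/n)$ to the mean of
\eqref{eq:trace}.

A regular vector has $t=s_\sigma+\ell$ for a unique permutation $\sigma$
and a unique $\ell\in L_{h,d}$, and then
$\E[Y_{(s,t)}]=\prod_j\gamma_Y(\ell_j)$. Conversely, fix $\sigma$ and
$\ell\in L_{h,d}$. The vector $(s,s_\sigma+\ell)$ is regular whenever
the $s_j$ lie in $(d,n-d]$ and are more than $3d$ apart. This excludes
only $O(n^{h-1})$ vectors $s\in[n]^h$. Therefore
\begin{equation}\label{eq:riemann}
\E[\beta_h(\Gamma_n(Y))]=\sum_{\ell\in L_{h,d}}
\Bigl(\prod_{j=1}^h\gamma_Y(\ell_j)\Bigr)
\sum_\sigma\frac1{n^h}\sum_{s\in[n]^h}
W\Bigl(\frac{s-s_\sigma-\ell}{n}\Bigr)+O(1/n).
\end{equation}
Since $W$ is continuous, the Riemann sum over $s$ tends to
$\int_{[0,1]^h}W(u-u_\sigma)\dd u$, whatever $\ell$ is. So the sum over
$\sigma$ tends to $m_h$. Finally, taking the constant term of the
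trigonometric polynomial $f_Y^h$ gives
\begin{equation}\label{eq:fh}
\sum_{\ell\in L_{h,d}}\prod_{j=1}^h\gamma_Y(\ell_j)=\E[f_Y(U)^h].
\end{equation}
This proves (C1).

\subsubsection{Verification of (C2) and the LSD in the bounded case}
\label{sec:C2}

By \eqref{eq:trace},
\[
\Var[\beta_h(\Gamma_n(Y))]\le n^{-2h}\sum_{a,b\in\mathcal B}
|\Cov(Y_a,Y_b)|.
\]
Consider the clusters of $(a,b)\in[n]^{4h}$. If one is a singleton, then
$\E[Y_aY_b]$ and $\E[Y_a]\E[Y_b]$ both vanish. If none contains
positions of both $a$ and $b$, then $Y_a$ and $Y_b$ are independent.
Thus, in a non-zero term, $(a,b)$ is matched and some cluster meets both
halves. Regard the condition $a\in\mathcal B$ as an equation with
coefficients $\pm1$ on $a$ and $0$ on $b$. A cluster that meets both
halves cannot be neutral. By Lemma \ref{lem:count} with $r=2h$, there
are $O(n^{2h-1})$ non-zero terms. They are uniformly bounded, and (C2)
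follows.

Apply (C1) to independent symmetric random signs, for which $f_Y=1$. The
expected ESDs are carried by $[0,\infty)$ and their moments tend to
$m_h\le h!$. The moment method gives the existence and uniqueness of the
law of $Z$.

For general $Y$, the limit in (C1) is now the $h$th moment of $f_Y(U)Z$,
and it is at most $(\max f_Y)^hh!$. The variances in (C2) are summable
along the perfect squares. By Chebyshev's inequality and the
Borel--Cantelli lemma, all moments of the ESD converge a.s.\ along the
squares. The moment method and Lemma \ref{lem:metric}(b) yield
\begin{equation}\label{eq:bounded}
F^{\Gamma_n(Y)}\wto\text{the law of }f_Y(U)Z\qquad\text{a.s.}
\end{equation}

\subsubsection{Proof of Theorem \ref{thm}(a) and (b)}\label{sec:approx}

Assume B(b), and let $F$ be the law of $f_X(U)Z$. As $d\to\infty$,
\begin{equation}\label{eq:uniform}
f_{X^{(d)}}(x)=\Bigl|\sum_{k=0}^d\theta_ke^{2\pi\mathrm{i}kx}\Bigr|^2
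\to\Bigl|\sum_{k=0}^\infty\theta_ke^{2\pi\mathrm{i}kx}\Bigr|^2=f_X(x)
\quad\text{uniformly in }x.
\end{equation}
We truncate the filter and the noise together. Under A(b), put
$\eta^{(d)}_t=\varepsilon_t$. Under A(a), let $\eta^{(d)}_t$ be
$\varepsilon_t\I(|\varepsilon_t|\le d)$ minus its mean, so that
$\eta^{(d)}_0\to\varepsilon_0$ in $L^2$. In both cases
\eqref{eq:bounded} applies to
\[
Y^{(d)}_t=\sum_{k=0}^d\theta_k\eta^{(d)}_{t-k}.
\]
The spectral density of this process is
$\Var(\eta^{(d)}_0)f_{X^{(d)}}$, which tends to $f_X$. So the LSD $G_d$
of $\Gamma_n(Y^{(d)})$ tends weakly to $F$.

There are constants $\delta_d\to0$ such that
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^n(X_t-Y^{(d)}_t)^2\le\delta_d^2
\qquad\text{a.s.}
\]
Under A(b), if $|\varepsilon_t|\le C$, take
$\delta_d=C\sum_{k>d}|\theta_k|$. Under A(a), the sequence
$X_t-Y^{(d)}_t$ is a fixed function of the shifts of an i.i.d.\
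sequence, so the ergodic theorem allows
\[
\delta_d^2=\E[(X_0-Y_0^{(d)})^2]
=\E[(\varepsilon_0-\eta_0^{(d)})^2]\sum_{k\le d}\theta_k^2
+\sum_{k>d}\theta_k^2.
\]
By Lemma \ref{lem:metric}(a) and the triangle inequality, a.s.\ for all
$d$,
\[
\limsup_{n\to\infty}\rho(F^{\Gamma_n(X)},F)\le\delta_d+\rho(G_d,F).
\]
The right side tends to $0$ as $d\to\infty$. Hence
$F^{\Gamma_n(X)}\wto F$ a.s.

The convergence in (a) is the special case in which $\theta_k=0$ for
$k>d$. By \eqref{eq:fh},
\begin{equation}\label{eq:product}
\beta_{h,d}=m_h\E[f_{X^{(d)}}(U)^h]
=m_h\sum_{\ell\in L_{h,d}}\prod_{j=1}^h\gamma_{X^{(d)}}(\ell_j),
\end{equation}
and collecting equal monomials gives \eqref{eq:moments}. Finally,
\eqref{eq:uniform} gives $F_d\wto F$ and
$\beta_{h,d}\to m_h\E[f_X(U)^h]=\beta_h$. \qed

\subsubsection{Proof of Theorem \ref{thm}(c)}

Under B(a), each
$\gamma_{X^{(d)}}(j)=\sum_{k=0}^{d-|j|}\theta_k\theta_{k+|j|}$ is
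non-negative and non-decreasing in $d$. The sets $L_{h,d}$ also increase
with $d$. So \eqref{eq:product} gives $\beta_{h,d-1}\le\beta_{h,d}$.

We next show that $Z$ is unbounded. As in \cite{BDJ}, we bound moments
from below by confining partial sums to an interval. Let
\[
D=\Bigl\{u\in\mathbb R^h:\
\Bigl|\sum_{i=1}^j\bigl(u_i-\tfrac12\bigr)\Bigr|\le\tfrac18
\text{ for all }j\in[h]\Bigr\}\subset[0,1]^h.
\]
Passing to partial sums preserves volume, so $D$ has volume $4^{-h}$. If
$u$ and $u_\sigma$ both lie in $D$, the partial sums of $u-u_\sigma$ lie
in $[-1/4,1/4]$, and so $W(u-u_\sigma)\ge1/2$. The function
$g(u)=\sum_\sigma\I(u_\sigma\in D)$ is symmetric in the coordinates of
$u$ and has integral $h!\,4^{-h}$. By this symmetry and the
Cauchy--Schwarz inequality,
\[
2m_h\ge\int_Dg=\frac1{h!}\int_{[0,1]^h}g^2
\ge\frac1{h!}\Bigl(\int_{[0,1]^h}g\Bigr)^2=\frac{h!}{16^h}.
\]
Thus $m_h^{1/h}\to\infty$, and $Z$ is unbounded.

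The non-negative variables $f_{X^{(d)}}(U)$ and $f_X(U)$ are independent
of $Z$ and have mean at least $\theta_0^2>0$. Their products with $Z$
are therefore unbounded. Since $f_X(U)$ itself is bounded, its law
differs from $F$, and $\{\Gamma_n(X)\}$ is inconsistent. \qed

\subsection{Identification of the constants}\label{sec:constants}

It remains to compare \eqref{eq:moments} with the definition of
$p_{\mathbf k}^{(d)}$ in \cite[Section 3.1.2]{BBS}, which we recall.
Take $\tau\in[n]^h$ and $\pi_0,\ldots,\pi_h\in[n]$ with $\pi_h=\pi_0$,
such that
\[
a=(\tau_1,\ldots,\tau_h,\ \tau_1+|\pi_1-\pi_0|,\ldots,
\tau_h+|\pi_h-\pi_{h-1}|)
\]
lies in $[n]^{2h}$ and all its clusters are pairs. The \textit{word} of
$a$ records these pairs and the signed difference within each. Let $p_w$
be the limit of $n^{-h-1}$ times the number of $(\tau,\pi)$ with word
$w$. The constant is the sum of $p_w$ over the words that have $k_i$
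differences of absolute value $i$, for each $i$.

Setting $\tau_j=\min(s_j,t_j)$ is a bijection from the solutions of
\eqref{eq:walk} to the $(\tau,\pi)$ with $a\in[n]^{2h}$. Under it, $a$
arises from $(s,t)$ by exchanging $s_j$ and $t_j$ whenever $s_j>t_j$. So
the normalized count is the right side of \eqref{eq:trace}, with
$Y_{(s,t)}$ replaced by the indicator that the word is $w$. By Lemma
\ref{lem:count}, only regular vectors $(s,s_\sigma+\ell)$ matter. For
these, $s_j-t_j$ equals $-\ell_j$ if $\sigma(j)=j$, and has the sign of
$s_j-s_{\sigma(j)}$ otherwise. The word is thus determined by $\sigma$,
$\ell$ and the relative order of $s_1,\ldots,s_h$, and its differences
have absolute values $|\ell_1|,\ldots,|\ell_h|$. Fixing the order
restricts the Riemann sum in \eqref{eq:riemann} to a simplex, so every
limit $p_w$ exists. Summing over all orders, all $\sigma$ and the
$N_{\mathbf k}$ admissible $\ell$ gives $m_hN_{\mathbf k}$. \qed

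\begin{rem}
Under A(a), the convergence $F^{\Gamma_n(X)}\wto F$ a.s.\ needs only
$\sum_k\theta_k^2<\infty$. Define $f_X$ by the series in
\eqref{eq:uniform}, taken in $L^2(0,1)$. Then $f_{X^{(d)}}\to f_X$ in
$L^1(0,1)$. This still gives $G_d\wto F$ in Section \ref{sec:approx},
and $\delta_d\to0$ as before.
\end{rem}

\end{document}
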